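\documentclass[a4paper,11pt]{article}
\usepackage[textheight=236mm,textwidth=156mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\allone}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\zh}{\{0,\frac{1}{2}\}}
\newcommand{\Ph}{P_{\frac{1}{2}}}
\newcommand{\Pitwo}{\Pi_2^p}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\STAB}{STAB}
\newcommand{\isclaim}{\renewcommand{\qedsymbol}{$\lozenge$}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title{Recognizing Integrality and Total Dual Integrality of the $\{0,1/2\}$-Closure Is $\Pitwo$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gomory-Chv\'atal cuts with multipliers $0$ or $\frac12$ define the $\zh$-closure of an integral system $Ax \le b$. Brugger and Schulz proved that it is strongly NP-hard to decide whether this closure equals the integer hull, and whether its defining system is totally dual integral. We show that both problems are $\Pitwo$-complete, already for set packing systems. A second reduction shows that, for every fixed $k \ge 1$, recognizing polytopes of Chv\'atal rank at most $k$ in the 0/1 cube is strongly $\Pitwo$-complete.
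\end{abstract}

\section{Introduction}

For $A \in \Z^{m \times n}$ and $b \in \Z^m$, consider the polyhedron $P = \{x \in \R^n \colon Ax \le b\}$ and its integer hull $P_I = \conv(P \cap \Z^n)$. Each vector $u \in \R^m_{\ge 0}$ with $u^TA \in \Z^n$ gives a \emph{Gomory-Chv\'atal cut} $u^TAx \le \lfloor u^Tb \rfloor$, which all points of $P_I$ satisfy \cite{Gom,Chv}. The points satisfying all these cuts form the \emph{Gomory-Chv\'atal closure} $P'$. We put $P^{(0)} = P$ and $P^{(k)} = (P^{(k-1)})'$. The least $k$ with $P^{(k)} = P_I$ is the \emph{Chv\'atal rank} of $P$. Following Caprara and Fischetti \cite{CF}, we speak of a \emph{$\zh$-cut} if $u \in \zh^m$, and we call
\[
  \Ph(A,b) = \left\{ x \in P \colon u^TAx \le \lfloor u^Tb \rfloor \text{ for all } u \in \{0,\tfrac12\}^m \text{ with } u^TA \in \Z^n \right\}
\]
the \emph{$\zh$-closure}. When the system is clear from the context, we write $\Ph$. Thus $P_I \subseteq P' \subseteq \Ph \subseteq P$.

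For some important systems, one round of $\zh$-cuts already gives the integer hull. The classical example is the fractional matching polytope \cite{Edm}, where the cuts even produce a totally dual integral (TDI) system \cite{CM}. In general, the $\zh$-closure is hard to handle: testing membership in it is strongly coNP-complete \cite{CF}, also for polytopes in the 0/1 cube \cite{LPS}. See \cite{BrS} for tractable cases and approximation results. How difficult is it, then, to recognize the systems that behave like the one for matchings?

Brugger and Schulz \cite{BS} proved that it is strongly NP-hard to decide whether $\Ph = P_I$, and likewise whether $Ax \le b$ together with its $\zh$-cuts is TDI, even if the system includes the bounds $0 \le x \le \allone$. Here $\allone$ is the all-one vector. For general systems, both problems are also coNP-hard, because doubling all rows turns them into the problems of recognizing integral polyhedra \cite{PY} and TDI systems \cite{DFZ}. For the Gomory-Chv\'atal closure, Cornu\'ejols and Li \cite{CL} showed that deciding $P' = P_I$ is weakly NP-hard, and Cornu\'ejols, Lee and Li \cite{CLL} obtained the same in the 0/1 cube. More recent hardness results concern optimization over $P'$ for packing polytopes \cite{EFRW} and integer feasibility under the promise that $P' = P_I$ \cite{DP}. To our knowledge, none of the three recognition problems for closures was known to be complete for a complexity class.

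We show that they are complete for $\Pitwo = \mathrm{coNP}^{\mathrm{NP}}$. So, unless the polynomial hierarchy collapses, they cannot be solved in polynomial time even with an oracle for integer programming. Our main result holds for set packing systems, and hence in the strong sense.

\begin{theorem} \label{thm:main}
The problem of deciding, for $A \in \Z^{m \times n}$ and $b \in \Z^m$, whether $\Ph(A,b) = P_I$ is $\Pitwo$-complete. It remains so when $Ax \le b$ consists of $-x \le 0$, $x \le \allone$ and $Mx \le \allone$ for a 0/1 matrix $M$.
\end{theorem}

The proof is in Section~\ref{sec:proof}. It builds on an idea of \cite{BS}, where the derivations of one particular inequality as a $\zh$-cut encode the solutions of an NP-hard problem. We construct an integer hull with exponentially many facets, in which the choice of a facet plays the role of a universal quantifier and the choice of its derivation that of an existential one. In Section~\ref{sec:further} we deduce that the TDI problem and the question whether $\Ph = P'$ are $\Pitwo$-complete. With a second construction, we also prove there that deciding $P^{(k)} = P_I$ is strongly $\Pitwo$-complete for every fixed $k \ge 1$.

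\section{Proof of Theorem 1} \label{sec:proof}

We write $\chi^S$ for the incidence vector of a set $S$ and put $x(S) = \sum_{i \in S} x_i$. For a cycle $C$, we abbreviate $x(V(C))$ to $x(C)$. An object is \emph{short} if its encoding length is bounded by a suitable fixed polynomial in that of the input.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that the problem is in $\Pitwo$. All $\zh$-cuts are short. Hence $\Ph$, if nonempty, is the sum of the recession cone of $P$ and the convex hull of finitely many short points \cite[Theorem 10.2]{Sch}. If $P_I$ is nonempty, it has the same recession cone. Therefore $\Ph = P_I$ if and only if every short rational point lies outside $\Ph$ or inside $P_I$. The first alternative is certified by a violated row or by the multipliers of a violated cut. For the second, recall that $P_I$ is generated by short integral points of $P$ and short recession directions of $P$ \cite[Theorem 17.1]{Sch}. By Carath\'eodory's theorem, at most $n+1$ of them certify that a point lies in $P_I$.

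For hardness, we use the following $\Pitwo$-complete problem \cite{Sto,Wra}.
\begin{quote}
  Let $\varphi$ be a formula in conjunctive normal form with three literals per clause, whose variables are partitioned into a set $X$ of \emph{universal} and a set $Y$ of \emph{existential} variables. Call a truth assignment $\sigma$ of $X$ \emph{extendable} if it is the restriction of an assignment satisfying $\varphi$. Is every $\sigma$ extendable?
\end{quote}
We delete unused variables and modify $\varphi$ in two steps, neither of which changes the set of extendable assignments. First, for each variable $\zeta$, with $t$ occurrences say, we substitute new existential variables $\zeta_1,\dots,\zeta_t$ for these occurrences, keeping their signs. We add the two-literal clauses expressing the implications $\zeta \Rightarrow \zeta_1 \Rightarrow \dots \Rightarrow \zeta_t \Rightarrow \zeta$. Second, for each existential variable $\eta$ of the resulting formula, we replace the literal $\neg\eta$ everywhere by a new existential variable $\eta'$ and then add the clause $\neg\eta \vee \neg\eta'$. The clauses added in the second step are called \emph{negative}, all others \emph{positive}.

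Now every clause has two or three literals, and every literal occurs at most twice. Existential variables occur unnegated only in positive clauses and negated only in negative clauses. (These properties will be used in Section~\ref{sec:further}.) Let $O$ be the set of all occurrences of literals in $\varphi$. Let $O(K)$ be the set of occurrences in the clause $K$, and $O(\lambda)$ the set of occurrences of the literal $\lambda$.

Next we build a graph $G = (V,E)$. List the positive clauses, the existential variables, the negative clauses and the universal variables, in this order. Let $N$ be the length of the list and $\ell = 2N+1$. Start with a cycle on the nodes $v_1,\dots,v_{2\ell+1}$ and treat the $j$th item of the list as follows.
\begin{itemize}
  \item If it is a clause $K$, put $e_K = v_{4j+1}v_{4j+2}$.
  \item If it is an existential variable $\eta$, put $e_\eta = v_{4j}v_{4j+1}$.
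  \item If it is a universal variable $\xi$, add a path $v_{4j-1},v'_{4j},v'_{4j+1},v_{4j+2}$ with two new inner nodes, and put $e_\xi = v_{4j}v_{4j+1}$ and $e_{\neg\xi} = v'_{4j}v'_{4j+1}$.
\end{itemize}
The universal variables give rise to node-disjoint hexagons. Every other cycle of $G$ has length $2\ell+1$, is induced, and uses exactly one of $e_\xi$ and $e_{\neg\xi}$ for each $\xi \in X$. So the odd cycles correspond bijectively to the assignments of $X$. We let $C_\sigma$ be the odd cycle that contains $e_\lambda$ for the universal literals $\lambda$ that are \emph{false} under $\sigma$.

To each edge $e$ we attach a family $\T_e$ of subsets of $O$:
\[
  \T_e = \begin{cases}
    \{T \colon \emptyset \ne T \subseteq O(K)\} & \text{if $e = e_K$ for a clause $K$,} \\
    \{O(\eta),\, O(\neg\eta)\} & \text{if $e = e_\eta$ for an existential variable $\eta$,} \\
    \{O(\lambda)\} & \text{if $e = e_\lambda$ for a universal literal $\lambda$,} \\
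    \{\emptyset\} & \text{otherwise.}
  \end{cases}
\]
Let $P$ be the set of all $(x,w) \in \R^V \times \R^O$ that satisfy
\begin{align}
  0 \le x \le \allone, \quad 0 \le w &\le \allone, \label{eq:box} \\
  x_v + w(O) &\le 1 && (v \in V), \label{eq:node} \\
  x_u + x_v + w(O \setminus T) &\le 1 && (uv \in E,\ T \in \T_{uv}). \label{eq:option}
\end{align}
This system has the required form and can be written down in polynomial time. Its integral solutions are the points $(\chi^S,0)$, where $S$ is a stable set of $G$, and the points $(0,\chi^{\{o\}})$, where $o \in O$. In particular, $P_I$ is full-dimensional and satisfies the clique and odd-wheel type inequalities
\begin{align}
  x_u + x_v + w(O) &\le 1 && (uv \in E), \label{eq:clique} \\
  x(C) + \ell\, w(O) &\le \ell && (C \text{ an odd cycle of } G). \label{eq:wheel}
\end{align}
The polyhedral part of our first claim is an instance of Chv\'atal's substitution theorem \cite{Chv1}.

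\begin{claim} \label{claim:hull}
The system formed by $x \ge 0$, $w \ge 0$, \eqref{eq:node}, \eqref{eq:clique} and \eqref{eq:wheel} describes $P_I$ and is TDI.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:hull}] \isclaim
The graph $G$ arises from a cycle by duplicating and subdividing edges, so it contains no subdivision of $K_4$. For every such graph, a theorem of Gerards \cite{Ger} (see also \cite{Sch1}) says that the system
\begin{equation} \label{eq:stab}
  0 \le x \le \allone, \qquad x_u + x_v \le 1 \ \ (uv \in E), \qquad x(C) \le \tfrac{|V(C)|-1}{2} \ \ (C \text{ an odd cycle})
\end{equation}
is TDI and describes the stable set polytope $\STAB(G)$.

Let $c \in \Z^V$ and $\gamma \in \Z^O$. Let $\alpha$ be the maximum of $c^Tx$ over $\STAB(G)$. The maximum of $c^Tx + \gamma^Tw$ over $P_I$ is $\beta = \max\{\alpha, \max_o \gamma_o\}$. Write $c^Tx \le \alpha$ as a nonnegative integer combination of \eqref{eq:stab}. In this combination, replace the upper bounds, edge inequalities and odd-cycle inequalities by their counterparts \eqref{eq:node}, \eqref{eq:clique} and \eqref{eq:wheel}. In each counterpart, the coefficient of $w(O)$ equals the right-hand side, so we obtain $c^Tx + \alpha\, w(O) \le \alpha$. Now add $\beta - \alpha$ times the inequality $w(O) \le 1$, which is the sum of a row of \eqref{eq:node} and a row $-x_v \le 0$. Finally, add $\beta - \gamma_o$ times $-w_o \le 0$ for each $o \in O$. This expresses $c^Tx + \gamma^Tw \le \beta$ as a nonnegative integer combination of the system in the claim. As $c$ and $\gamma$ were arbitrary, both assertions follow.
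\end{proof}

A \emph{selection} for an odd cycle $C$ is a choice of one set $T_e \in \T_e$ for each edge $e$ of $C$. We call it \emph{disjoint} if no $o \in O$ belongs to $T_e$ for two different edges $e$.

\begin{claim} \label{claim:selection}
An assignment $\sigma$ is extendable if and only if $C_\sigma$ has a disjoint selection.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:selection}] \isclaim
Read the choice of $O(\lambda)$ on an edge $e_\eta$ as declaring the literal $\lambda \in \{\eta,\neg\eta\}$ false. The choices on the edges of $C_\sigma$ other than the clause edges then correspond to the extensions of $\sigma$ to $X \cup Y$. The chosen sets are pairwise disjoint, and their union is the set of all occurrences of false literals. They can be completed to a disjoint selection exactly if every $O(K)$ has an element outside this union, that is, if the extension satisfies $\varphi$.
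\end{proof}

\begin{claim} \label{claim:yes}
If every odd cycle has a disjoint selection, then all inequalities \eqref{eq:clique} and \eqref{eq:wheel} are $\zh$-cuts, and $\Ph = P_I$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:yes}] \isclaim
For $uv \in E$, pick any $T \in \T_{uv}$. Add the corresponding row of \eqref{eq:option}, the rows of \eqref{eq:node} for $u$ and $v$, and the rows $-w_o \le 0$ for $o \notin T$. The sum is $2x_u + 2x_v + 2w(O) \le 3$, which gives the cut \eqref{eq:clique}.

For an odd cycle $C$, add the $2\ell+1$ rows of \eqref{eq:option} specified by a disjoint selection. The coefficient of $w_o$ in the sum is $2\ell$ if $o$ lies in a selected set, and $2\ell+1$ otherwise. In the latter case, also add $-w_o \le 0$. We arrive at $2x(C) + 2\ell\, w(O) \le 2\ell+1$, which gives the cut \eqref{eq:wheel}. Now apply Claim~\ref{claim:hull}.
\end{proof}

\begin{claim} \label{claim:no}
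If $\Ph = P_I$, then every odd cycle has a disjoint selection.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:no}] \isclaim
Let $C$ be an odd cycle and $\hat{y} = (\frac12\chi^{V(C)},0) \in P$. Every other odd cycle has at most $2\ell-1$ nodes in common with $C$. Hence the inequality \eqref{eq:wheel} for $C$ is the only inequality of the system in Claim~\ref{claim:hull} that $\hat{y}$ violates. It therefore defines a facet of the full-dimensional polytope $P_I = \Ph$, and so $\mu$ times this inequality appears in the description of $\Ph$ for some $\mu > 0$. Since $\hat{y} \in P$, it appears as a $\zh$-cut. Cuts have integer coefficients, so $\mu$ is an integer.

The rows with multiplier $\frac12$ in this cut sum to
\begin{equation} \label{eq:sum}
  2\mu\, x(C) + 2\mu\ell\, w(O) \le \beta
\end{equation}
for some $\beta \le 2\mu\ell + 1$. At $\hat{y}$, the left-hand side equals $2\mu\ell + \mu$. Thus $\mu = 1$, and all rows in the sum are tight at $\hat{y}$. The tight rows are $-x_v \le 0$ for $v \notin V(C)$, $-w_o \le 0$ for $o \in O$, and, as $C$ is induced, the rows of \eqref{eq:option} for the edges of $C$.

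Let $n_e$ be the number of rows of \eqref{eq:option} in the sum that belong to the edge $e$. The coefficients of $x$ in \eqref{eq:sum} show that $n_e + n_f = 2$ for any two consecutive edges $e,f$ of $C$. Since $C$ is odd, $n_e = 1$ for all its edges, so these rows specify a selection. If $o$ lies in the selected sets of $t$ edges, the coefficient of $w_o$ in the sum is at most $2\ell+1-t$. By \eqref{eq:sum}, it equals $2\ell$. Hence $t \le 1$.
\end{proof}

By Claims~\ref{claim:selection}, \ref{claim:yes} and \ref{claim:no}, we have $\Ph = P_I$ exactly when every assignment of $X$ is extendable.
\end{proof}

\section{Further hardness results} \label{sec:further}

We begin with total dual integrality. Consider \eqref{eq:box}--\eqref{eq:option} together with all its $\zh$-cuts. For a ``yes'' instance, this system contains a TDI subsystem that defines the same polytope, by Claims~\ref{claim:hull} and \ref{claim:yes}. So it is TDI itself. Conversely, if it is TDI, then $\Ph$ is integral \cite{EG}, and we have a ``yes'' instance. The TDI problem is therefore $\Pitwo$-hard.

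Membership in $\Pitwo$ needs an argument, because the system $Dx \le d$ formed by an arbitrary input $Ax \le b$ and its $\zh$-cuts may have exponentially many rows. Each row is short, however, and can be specified by its multipliers. If $Dx \le d$ is infeasible, it is vacuously TDI, and at most $n+1$ rows certify the infeasibility. If it is feasible, it is TDI if and only if the following holds.
\begin{quote}
  For every vector $u$ with entries in $[0,1)$ that is supported on linearly independent rows of $D$ and has $u^TD \in \Z^n$, there is an integer vector $y \ge 0$ with $y^TD = u^TD$ and $y^Td \le u^Td$.
\end{quote}
Necessity is immediate. For sufficiency, take a basic optimal dual solution for a given integer objective, and replace its fractional part $u$ by $y$.

We encode $u$ and $y$ by their nonzero entries. Each $u$ as above is short, since it is determined by its support and the short vector $u^TD$. The existence of $y$ means that $(u^TD, \lfloor u^Td \rfloor)$ is a nonnegative integer combination of the rows of $(D,d)$ and the vector $(0,1)$. Eisenbrand and Shmonin \cite{ES} showed that a nonnegative integer combination of vectors in $\Z^t$ with entries of absolute value at most $\Delta$ is also such a combination of at most $2t\log_2(4t\Delta)$ of them. So $y$ can be chosen with support of polynomial size, and then it can be chosen short by \cite[Theorem 17.1]{Sch}. The displayed condition is thus a $\Pitwo$ statement, and we obtain the following.

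\begin{corollary}
Deciding whether an integral system $Ax \le b$ together with all its $\zh$-cuts is TDI is $\Pitwo$-complete, even for set packing systems as in Theorem~\ref{thm:main}.
\end{corollary}

Next, we observe that the polytope defined by \eqref{eq:box}--\eqref{eq:option} satisfies $P' = P_I$ for every formula. The derivation of \eqref{eq:clique} in Claim~\ref{claim:yes} did not use the hypothesis of that claim. For an odd cycle $C$, add all rows of \eqref{eq:option} for the edges $e$ of $C$, with multipliers $1/(2|\T_e|)$. An occurrence $o$ lies in at most two thirds of the sets attached to its clause edge, and in a set of just one other edge. So the coefficient of $w_o$ in the sum is at least $\ell + \frac12 - \frac12(\frac23 + 1) = \ell - \frac13$. Adding $\frac13 w(O) \le \frac13$ shows that $x(C) + \ell\, w(O) \le \ell + \frac56$ is valid for $P$. Hence \eqref{eq:wheel} is valid for $P'$, and $P' = P_I$ by Claim~\ref{claim:hull}. It follows that deciding $\Ph = P'$ is $\Pitwo$-hard.

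For the upper bound, we recall a standard fact, which again follows by taking fractional parts of basic optimal dual solutions.
\begin{quote}
  $(\ast)$ \ The closure $P'$ is described by $Ax \le b$ and the finitely many cuts whose multiplier vector lies in $[0,1)^m$ and is supported on linearly independent rows of $A$. If the entries of $A$ and $b$ are at most $\Delta$ in absolute value, those of these cuts are at most $n\Delta$.
\end{quote}
These multiplier vectors are short. So $\Ph = P'$ if and only if every short point that violates one of these cuts also violates a row of $Ax \le b$ or a $\zh$-cut. This is a $\Pitwo$ statement.

\begin{corollary}
Deciding whether $\Ph(A,b) = P'$ is $\Pitwo$-complete, even for set packing systems as in Theorem~\ref{thm:main}. Moreover, the hardness in Theorem~\ref{thm:main} persists under the promise that $P' = P_I$.
\end{corollary}

In particular, the polytopes used so far say nothing about the difficulty of computing the Chv\'atal rank. For that purpose, we attach a different system to the same graph and the same families $\T_e$.

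\begin{theorem} \label{thm:rank}
For every fixed integer $k \ge 1$, deciding whether $P = \{x \colon Ax \le b\}$ has Chv\'atal rank at most $k$ is $\Pitwo$-complete. It remains so when the system includes $-x \le 0$ and $x \le \allone$, the matrix $A \in \{0,\pm1\}^{m \times n}$ has at most $k+7$ nonzero entries per row, and $b \in \{0,\dots,k\}^m$.
\end{theorem}

\begin{proof}
Apply $(\ast)$ $k$ times. This describes $P^{(k)}$ by finitely many inequalities with integer entries of absolute value at most $n^k\Delta$. Each of them has a derivation tree of depth at most $k$, with at most $n$ children per node and with short multipliers. For fixed $k$, nonmembership in $P^{(k)}$ thus has short certificates, and the problem is in $\Pitwo$ by the argument given for Theorem~\ref{thm:main}.

For hardness, let $\varphi$, $O$, $G$ and $\T_e$ be as in Section~\ref{sec:proof}. Let $Q$ be the set of all points $y = (x,p,q,r,s) \in \R^V \times \R^O \times \R^O \times \R \times \R$ with $0 \le y \le \allone$ and
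\begin{align}
  x_u + x_v + p(T) - q(T) &\le 1 && (uv \in E,\ T \in \T_{uv}), \label{eq:Qedge} \\
  \pm(p_o - r) - s \le 0, \qquad \pm(p_o - r) + s &\le 1 && (o \in O), \label{eq:Qp} \\
  \pm(q_o - r) - s \le 0, \qquad \pm(q_o - r) + s &\le 1 && (o \in O), \label{eq:Qq}
\end{align}
where each inequality with $\pm$ stands for two rows. If $s \in \{0,1\}$, then \eqref{eq:Qp} and \eqref{eq:Qq} say that $p = q = r\allone$. Hence
\[
  Q_I = \{(x,p,q,r,s) \colon x \in \STAB(G),\ p = q = r\allone,\ r,s \in [0,1]\}.
\]
Write \eqref{eq:Qedge}--\eqref{eq:Qq} as $By \le h$, and put $[j] = \{1,\dots,j\}$. Let $R$ be the set of all $(y,z)$ with $z \in \R^{k-1}$ that satisfy $0 \le y \le \allone$, $0 \le z \le \allone$ and
\begin{equation} \label{eq:R}
  By \le h + \Big( \sum_{i \in I} z_i + \sum_{i \in [k-1] \setminus I} (1 - z_i) \Big) \allone \qquad (I \subseteq [k-1]).
\end{equation}
For $k = 1$, we have $R = Q$. All sets in the families $\T_e$ have at most three elements, so the system for $R$ has the form stated in the theorem. Since \eqref{eq:R} is equivalent to $By \le h + \sum_i \min\{z_i, 1-z_i\}\, \allone$, we have $R_I = Q_I \times [0,1]^{k-1}$.

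The variables $z$ serve to use up $k-1$ rounds of cuts. This device and the midpoint argument in the next proof are adapted from the rank lower bounds of Chv\'atal, Cook and Hartmann \cite{CCH}. Let $H$ be the set of points of $Q$ with all coordinates in $\{0,\frac12,1\}$.

\begin{claim} \label{claim:delay}
$H \times \{\frac12\allone\} \subseteq R^{(k-1)} \subseteq Q \times [0,1]^{k-1}$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:delay}] \isclaim
We may assume that $k \ge 2$. For $I \subseteq [k-2]$, take corresponding rows of \eqref{eq:R} for $I$ and for $I \cup \{k-1\}$ with multipliers $\frac12$. The resulting cuts form the system \eqref{eq:R} with $[k-2]$ in place of $[k-1]$. After $k-1$ such rounds we reach $By \le h$, which proves the second inclusion.

For the first, let $H_j$ be the set of points obtained from a point of $H \times \{\frac12\allone\}$ by changing at most $j$ coordinates from $\frac12$ to $0$ or $1$. If $j_1$ coordinates of $y$ and $j_2$ coordinates of $z$ are changed, then $By \le h + \frac{j_1}{2}\allone$, while $\sum_i \min\{z_i,1-z_i\} = \frac{k-1-j_2}{2}$. Hence $H_{k-1} \subseteq R$.

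It now suffices to show that $H_{j+1} \subseteq R^{(t)}$ implies $H_j \subseteq R^{(t+1)}$. Let $g \in H_j \subseteq H_{j+1}$, and consider a Gomory-Chv\'atal cut for $R^{(t)}$ with coefficient vector $c$. A point of $R^{(t)}$ satisfies the cut whenever its inner product with $c$ is an integer. If $c^Tg$ is not an integer, there is an index $i$ with $g_i = \frac12$ and $c_i$ odd. Changing $g_i$ to $0$ and to $1$ yields two points of $H_{j+1}$ whose inner products with $c$ are integers. Both satisfy the cut, and so does their midpoint $g$.
\end{proof}

Let $\bar\sigma$ denote the assignment opposite to $\sigma$. The cycle $C_{\bar\sigma}$ contains $e_\lambda$ for the universal literals $\lambda$ that are \emph{true} under $\sigma$.

\begin{claim} \label{claim:rankyes}
If every assignment of $X$ is extendable, then $Q_{\frac12} = Q_I$ and $R^{(k)} = R_I$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:rankyes}] \isclaim
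The two rows of \eqref{eq:Qp} with the same $o$ and the same sign add up to $\pm 2(p_o - r) \le 1$, and likewise for \eqref{eq:Qq}. Hence $p = q = r\allone$ holds on $Q_{\frac12}$, and then so do the edge inequalities, by \eqref{eq:Qedge}.

Let $C = C_{\bar\sigma}$ be any odd cycle. Extend $\sigma$ to a satisfying assignment, and let $U$ be the set of occurrences of true literals. Select $O(K) \cap U$ on each clause edge $e_K$, the set of occurrences of the true literal on each edge $e_\eta$, and the only available set on every other edge of $C$. Each element of $U$ is selected exactly twice, and no other element is selected. The corresponding rows of \eqref{eq:Qedge} therefore sum to $2x(C) + 2p(U) - 2q(U) \le 2\ell+1$. Together with $p = q$, the resulting cut gives $x(C) \le \ell$. Since \eqref{eq:stab} describes $\STAB(G)$, we get $Q_{\frac12} = Q_I$. Claim~\ref{claim:delay} now yields $R^{(k)} \subseteq Q' \times [0,1]^{k-1} = R_I$.
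\end{proof}

\begin{claim} \label{claim:lift}
Suppose that $R^{(k)} = R_I$, and let $C$ be an odd cycle. Then there is a vector $a \in \Z^O$ such that $|S| + a^T\delta \le \ell$ for all $S \subseteq V(C)$ and $\delta \in \{0,\pm1\}^O$ that satisfy
\begin{equation} \label{eq:test}
  |S \cap e| + \delta(T) \le 1 \qquad (e \in E,\ T \in \T_e).
\end{equation}
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:lift}] \isclaim
The inequality $x(C) \le \ell$ is the only one in \eqref{eq:stab} that $\frac12\chi^{V(C)}$ violates. So it defines a facet of $\STAB(G)$, and hence a facet of $R_I$. As $R_I = R^{(k)}$ is described by finitely many Gomory-Chv\'atal cuts for $R^{(k-1)}$, one of these cuts defines the same facet. On the affine hull of $R_I$, which is given by $p = q = r\allone$, the slack of this cut is a positive multiple of $\ell - x(C)$. The cut thus has the form
\[
  \mu\, x(C) + a^T(p - r\allone) - \tilde{a}^T(q - r\allone) \le \mu\ell
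\]
with $\mu > 0$. Its coefficients are integers, so $\mu \in \Z$ and $a,\tilde{a} \in \Z^O$. Its left-hand side is less than $\mu\ell+1$ on $R^{(k-1)}$, and hence on $H$ by Claim~\ref{claim:delay}.

We evaluate it at points with $r = s = \frac12$, for which \eqref{eq:Qp} and \eqref{eq:Qq} hold for all $p,q \in [0,1]^O$. First take $x = \frac12\chi^{V(C)}$ and $p = q = \frac12\allone + t\chi^{\{o\}}$ with $o \in O$ and $t \in \{0,\pm\frac12\}$. These points lie in $H$, so $\frac{\mu}{2} + t(a_o - \tilde{a}_o) < 1$. The case $t = 0$ gives $\mu = 1$. The other two cases then give $|a_o - \tilde{a}_o| < 1$, so $a = \tilde{a}$. Consequently, $x(C) + a^T(p-q) < \ell+1$ holds on $H$.

Given $S$ and $\delta$ with \eqref{eq:test}, take $x = \chi^S$ and $p,q \in \{0,1\}^O$ with $p - q = \delta$. This point lies in $H$ as well, so the integer $|S| + a^T\delta$ is at most $\ell$.
\end{proof}

\begin{claim} \label{claim:rankno}
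If $R^{(k)} = R_I$, then every assignment $\sigma$ of $X$ is extendable.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:rankno}] \isclaim
Let $a$ be the vector that Claim~\ref{claim:lift} provides for $C = C_{\bar\sigma}$. We derive three properties of $a$. Recall that an edge outside $C$ has at most one end in $V(C)$.

(i) \emph{Every clause $K$ satisfies $a(O(K)) \ge 1$.} Let $S$ consist of every second node of the path $C - e_K$, including both ends, and let $\delta = -\chi^{O(K)}$. Then $|S| = \ell+1$, and $e_K$ is the only edge with both ends in $S$. Since $\delta \le 0$ and $\delta(T) \le -1$ for all $T \in \T_{e_K}$, condition \eqref{eq:test} holds. Hence $\ell + 1 - a(O(K)) \le \ell$.

(ii) \emph{If $\lambda$ is a universal literal that is false under $\sigma$, then $a_o \le 0$ for all $o \in O(\lambda)$.} Let $K$ be the clause containing $o$. Let $S$ consist of every second node of $C - e_K$, this time excluding both ends, and let $\delta = \chi^{\{o\}}$. Then $S$ is stable and $|S| = \ell$. Only the families of $e_K$ and $e_\lambda$ have sets containing $o$. The set $S$ misses $e_K$ by construction, and it misses $e_\lambda$ because this edge has no end in $V(C)$. So \eqref{eq:test} holds, and $\ell + a_o \le \ell$.

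(iii) \emph{If $\eta \in Y$, $o \in O(\eta)$ and $o' \in O(\neg\eta)$, then $a_o + a_{o'} \le 1$.} The occurrence $o$ lies in a positive clause $K$, and $o'$ lies in a negative clause $K'$. By the construction of $G$, the edges $e_K$, $e_\eta$, $e_{K'}$ are of the form $v_iv_{i+1}$ with indices $i_1 < i_2 < i_3$, where $i_2$ is even and $i_1,i_3$ are odd. Deleting them from $C$ leaves three paths, whose lengths $i_2 - i_1 - 1$, $i_3 - i_2 - 1$ and $2\ell - (i_3 - i_1)$ are all even. Let $S$ consist of every second node of each path, excluding the ends. Then $S$ is stable, $|S| = \ell-1$, and $S$ misses the three deleted edges. Let $\delta = \chi^{\{o,o'\}}$. Only the families of these three edges have sets containing $o$ or $o'$, and no such set contains both. So \eqref{eq:test} holds, and $\ell - 1 + a_o + a_{o'} \le \ell$.

Extend $\sigma$ by making $\eta \in Y$ true exactly if $a_o \ge 1$ for some $o \in O(\eta)$. By (ii) and (iii), every $o$ with $a_o \ge 1$ is an occurrence of a true literal. By (i) and the integrality of $a$, every clause contains such an occurrence.
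\end{proof}

Claims~\ref{claim:rankyes} and \ref{claim:rankno} show that $R$ has Chv\'atal rank at most $k$ exactly when every assignment of $X$ is extendable.
\end{proof}

Take $k = 1$ in this proof. For a ``yes'' instance we have $Q_{\frac12} = Q_I$, and for a ``no'' instance we have $Q_{\frac12} \supseteq Q' \supsetneq Q_I$. This gives a sparse counterpart of Theorem~\ref{thm:main}.

\begin{corollary} \label{cor:sparse}
Deciding whether $\Ph(A,b) = P_I$ is $\Pitwo$-complete even when the system includes $-x \le 0$ and $x \le \allone$, the matrix $A \in \{0,\pm1\}^{m \times n}$ has at most eight nonzero entries per row, and $b \in \{0,1\}^m$.
\end{corollary}

\section{Concluding remarks}

If the matrix $M$ in Theorem~\ref{thm:main} has exactly two ones in each row, the question whether $\Ph = P_I$ asks whether a graph is $t$-perfect. That problem lies in coNP (see \cite[Chapter 9]{GLS} and the discussion in \cite{BS}), so it is not $\Pitwo$-hard unless $\mathrm{NP} = \mathrm{coNP}$. Our set packing systems have long rows, and the sparse systems of Corollary~\ref{cor:sparse} use coefficients of both signs. We do not know whether Theorem~\ref{thm:main} holds for 0/1 matrices with a bounded number of ones per row.

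The two reductions also differ geometrically. The integer hulls in Theorem~\ref{thm:main} are full-dimensional, so each facet has essentially one inequality, and the difficulty lies in finding its multipliers. In Theorem~\ref{thm:rank}, the difficulty lies in choosing among the many inequalities that define the same facet of a lower-dimensional integer hull. This leaves open whether deciding $P' = P_I$ is $\Pitwo$-hard when $P_I$ is full-dimensional.

\end{document}
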